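\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\TC}{\mathcal{TC}}
\newcommand{\RTC}{\mathcal{RTC}}
\newcommand{\TM}{\mathcal{TM}}
\newcommand{\Nim}{\mathsf{N}}
\newcommand{\Enc}{\mathsf{E}}
\newcommand{\fld}{\mathbb{K}}
\newcommand{\tid}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cre}{\mathrm{cre}}
\newcommand{\ann}{\mathrm{ann}}
\DeclareMathOperator{\Gr}{K}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEMMA}[THM]{Lemma}
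\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{REM}[THM]{Remark}
\newtheorem{DEF}[THM]{Definition}

\title{Modular invariants and NIM-reps via characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
King and Hardiman proved that the encircling module of a pivotal module category over a spherical fusion category is isomorphic to its NIM-rep. In the modular case, they deduced that the multiplicities in the NIM-rep are the entries $Z_{I,I^{\vee}}$ of the associated modular invariant. We give a short proof of both statements, in the same generality, by comparing characters. The matrices of the two modules have equal diagonals, by the zig-zag identity, and the remaining entries never have to be computed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple proof that the diagonal part of a modular invariant is the spectrum of the associated non-negative integer matrix representation (NIM-rep). This coincidence was first seen in the ADE classification of $\mathfrak{su}(2)$ partition functions~\cite{CIZ}. B\"ockenhauer, Evans and Kawahigashi proved it for subfactors~\cite[Theorem~4.16]{BEK}. Fuchs, Runkel and Schweigert proved it for symmetric special Frobenius algebras, within their construction of correlators from topological field theory~\cite[Theorem~5.20(iv) and Remark~5.21]{FRS}. The version treated here, for pivotal module categories, is due to King and Hardiman~\cite{KH}.

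A small example shows the idea. Let $\Cc$ be the Fibonacci category, with simple objects $\tid$ and $t$, where $t \otimes t = \tid \oplus t$ and $t$ has dimension $\gamma = (1+\sqrt{5})/2$. Let $\Cc$ act on itself. The object $t$ acts on the Grothendieck group by multiplication, which gives the NIM-rep $\Nim$. It also acts on natural endomorphisms of the identity functor by surrounding them with a loop, which gives the \emph{encircling module} $\Enc$ of~\cite{KH}. In the bases indexed by the simple objects, the two matrices are
\[
  \Nim(t) = \begin{pmatrix} 0 & 1 \\ 1 & 1 \end{pmatrix},
  \qquad
  \Enc(t) = \begin{pmatrix} 0 & \gamma \\ \gamma^{-1} & 1 \end{pmatrix}.
\]
To write down an intertwiner one has to account for the factors $\gamma^{\pm 1}$. To see that the modules are isomorphic one does not: the diagonals agree, and a module over a fusion algebra is determined by its character. We show that the diagonals always agree.

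We use the framework of~\cite{Har21,KH}. A pivotal module category $\M$ over a spherical fusion category $\Cc$ gives two modules $\Nim$ and $\Enc$ over the fusion algebra $F$, and \cite[Theorem~2.7]{KH} states that they are isomorphic. This is Theorem~\ref{thm:main} below. If $\Cc$ is modular, then $\M$ also gives a representation $\TM$ of the tube category, whose simple multiplicities form a matrix $Z$. The main result of King and Hardiman~\cite[Corollary~5.2]{KH} states that $\TM(\tid) \cong \Nim$, and that the point $\lambda_{I} \in \Spec(F)$ attached to a simple object $I$ occurs in $\Nim$ with multiplicity $Z_{I,I^{\vee}}$. This is Corollary~\ref{cor:main}.

The proof in~\cite{KH} constructs an intertwiner. It passes to the multifusion category generated by the image of $\M$, compares two pivotal structures there, shows that their ratio is a cocycle, and trivialises this cocycle on each indecomposable summand~\cite[Lemmas~A.1 and~2.5]{KH}. Those steps serve to control the off-diagonal entries, and all of them can be omitted. A diagonal entry only involves summands of the \emph{identity} functor, and a loop carrying such a summand can be cut open and pulled straight (Lemma~\ref{lem:cut}). The passage to $Z$ also becomes shorter. In~\cite{KH} it uses orthogonality of characters and the square of the $S$-matrix to match two families of idempotents, followed by an isomorphism of idempotents from~\cite{HK}. Here we evaluate the simple representations of the tube category at $\tid$, which takes one use of the hexagon axiom (Lemma~\ref{lem:simples}).

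Apart from textbook facts, the only result we quote is the list of simple representations of the tube category (Theorem~\ref{thm:tube}). It makes no reference to module categories and is already needed to define $Z$. We do not use the modular invariance of $Z$, which in~\cite{KH} is a consequence of the main result.

The statements and definitions below belong to~\cite{Har21,KH}; the contribution of this note is the proof. It is well known that the spectrum of a NIM-rep can be read off from its traces (see, for example,~\cite[Section~3]{Gannon}), and the character of $\Nim$ appears in~\cite[Section~6]{KH}, where it is used after the main result to find the dimension of $\TM$. Our formula for the character of $\Enc$ is an elementary relative of the Lefschetz formulae of Lunts~\cite{Lunts} and Polishchuk~\cite{Pol} for functors acting on Hochschild homology and cohomology, although it does not depend on them.

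Throughout, $\fld$ is an algebraically closed field of characteristic zero, and categories and functors are $\fld$-linear. Associators, unitors and the structure maps of monoidal functors are left implicit, and $XY$ stands for $X \otimes Y$. The duality morphisms are $\cre_{X} \colon \tid \to XX^{\vee}$ and $\ann_{X} \colon X^{\vee}X \to \tid$. A pivotal structure $p_{X} \colon X \to X^{\vee\vee}$ provides a second pair,
\begin{align*}
  \widetilde{\cre}_{X} &= (\id_{X^{\vee}} \otimes p_{X}^{-1}) \circ \cre_{X^{\vee}} \colon \tid \to X^{\vee}X, \\
  \widetilde{\ann}_{X} &= \ann_{X^{\vee}} \circ (p_{X} \otimes \id_{X^{\vee}}) \colon XX^{\vee} \to \tid.
\end{align*}

Section~\ref{sec:characters} proves that $\Enc \cong \Nim$. Section~\ref{sec:tube} recalls the tube category and its simple representations. Section~\ref{sec:diagonal} deduces the statement about $Z$.

\section{Characters of the fusion algebra}
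\label{sec:characters}

Fix a spherical fusion category $\Cc$, with fusion algebra $F = \Gr(\Cc) \otimes \fld$. Fix also a \emph{finite module category}, that is, a monoidal functor $\M \colon \Cc \to \End(\B)$, where $\B$ is a semisimple category whose set $\Irr(\B)$ of simple objects (up to isomorphism) is finite. The tensor product in $\End(\B)$ is $G \otimes H = G \circ H$. Since $\B$ is semisimple, a natural transformation $G \to H$ is the same thing as an arbitrary family of morphisms $G(i) \to H(i)$ indexed by $i \in \Irr(\B)$.

The \emph{NIM-rep} is the $F$-module $\Nim = \Gr(\B) \otimes \fld$. It has basis $\Irr(\B)$ and action
\[
  X \cdot i = \sum_{j \in \Irr(\B)} \dim \Hom_{\B}\big(j,\M(X)(i)\big) \, j .
\]
For a natural endomorphism $f$ of $\M(X)$, we denote its closure by
\[
  \cl_{X}(f) = \M(\widetilde{\ann}_{X}) \circ (f \otimes \id_{\M(X^{\vee})}) \circ \M(\cre_{X}) \ \in \Nat(\id_{\B}).
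\]
The \emph{encircling module} is the $F$-module $\Enc = \Nat(\id_{\B})$ with action $X \cdot \alpha = \cl_{X}(\id_{\M(X)} \otimes \alpha)$. It has a basis of orthogonal idempotents $\phi^{i}$, for $i \in \Irr(\B)$, where $\phi^{i}$ projects each object onto its $i$-isotypic summand. By the interchange law,
\begin{equation} \label{eq:outside}
  \beta \circ (X \cdot \alpha) = \cl_{X}(\beta \otimes \id_{\M(X)} \otimes \alpha)
  \qquad \text{for all } \alpha,\beta \in \Enc.
\end{equation}

In what follows, the dual of $\M(X)$ is always taken to be $\M(X^{\vee})$, with duality morphisms $\M(\cre_{X})$ and $\M(\ann_{X})$.

\begin{DEF}[{\cite[Definition~2.2]{KH}}]
\label{def:pivotal}
The module category $\M$ is \emph{pivotal} if
\[
  \M(p_{X}) \circ a = a^{\vee\vee} \circ \M(p_{Y})
\]
for all $X,Y \in \Cc$ and every natural transformation $a \colon \M(Y) \to \M(X)$.
\end{DEF}

We need two standard facts, and include their proofs. The first is a case of the cyclicity of the trace. It is the only step of this section that uses Definition~\ref{def:pivotal}.

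\begin{LEMMA}
\label{lem:cut}
Let $\M$ be pivotal. For all $a \colon \id_{\B} \to \M(X)$ and $b \colon \M(X) \to \id_{\B}$, we have $\cl_{X}(a \circ b) = b \circ a$. In pictures, read downwards,
\[
  \begin{tikzpicture}[scale=0.3,baseline=-0.5ex,cpn/.style={draw,fill=white,inner sep=1pt,minimum size=12pt}]
    \draw[thick,blue] (0,1.2) -- (0,2.2) arc (180:0:1.2) -- (2.4,-2.2) arc (0:-180:1.2) -- (0,-1.2);
    \node[cpn] at (0,1.2) {$b$};
    \node[cpn] at (0,-1.2) {$a$};
  \end{tikzpicture}
  \quad = \quad
  \begin{tikzpicture}[scale=0.3,baseline=-0.5ex,cpn/.style={draw,fill=white,inner sep=1pt,minimum size=12pt}]
    \draw[thick,blue] (0,2) -- (0,-2);
    \node[cpn] at (0,2) {$a$};
    \node[cpn] at (0,-2) {$b$};
  \end{tikzpicture}
  \ .
\]
\end{LEMMA}

\begin{proof}
The definition of the dual of a morphism, applied to $a^{\vee}$ and to $a$, gives
\[
  \M(\ann_{X^{\vee}}) \circ (a^{\vee\vee} \otimes \id) = a^{\vee} = \M(\ann_{X}) \circ (\id \otimes a).
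\]
Definition~\ref{def:pivotal} with $Y = \tid$ says that $a^{\vee\vee} = \M(p_{X}) \circ a$, so the left-hand side is $\M(\widetilde{\ann}_{X}) \circ (a \otimes \id)$. Using this, then the interchange law, and then the zig-zag identity, we obtain
\begin{align*}
  \cl_{X}(a \circ b)
  &= \M(\ann_{X}) \circ (\id \otimes a) \circ (b \otimes \id) \circ \M(\cre_{X}) \\
  &= b \circ \M\big( (\id_{X} \otimes \ann_{X}) \circ (\cre_{X} \otimes \id_{X}) \big) \circ a
  = b \circ a. \qedhere
\end{align*}
\end{proof}

For a finite-dimensional $F$-module $V$, write $\chi_{V}(x)$ for the trace of $x \in F$ on $V$.

\begin{LEMMA}
\label{lem:characters}
If $\chi_{V} = \chi_{W}$, then $V \cong W$.
\end{LEMMA}

\begin{proof}
Regard $\Gr(\Cc) \otimes \mathbb{Q}$ as an algebra of rational matrices, via left multiplication in the basis of simple objects. It is closed under transposition, because the transpose of $X$ is $X^{\vee}$. If $x$ lies in its radical, then $x^{\top}x$ is nilpotent and so has trace zero, which forces $x = 0$. Thus this algebra is semisimple, and hence $F$ is a product of matrix algebras over $\fld$. The value of $\chi_{V}$ on the unit of an $n \times n$ factor is $n$ times the multiplicity of the corresponding simple module in $V$.
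\end{proof}

\begin{THM}
\label{thm:main}
For every finite pivotal module category over $\Cc$, the $F$-modules $\Enc$ and $\Nim$ are isomorphic.
\end{THM}

\begin{proof}
Fix $X \in \Cc$ and $i \in \Irr(\B)$. Decompose $\M(X)(i)$ into simple objects and let $n$ be the number of copies of $i$, so that $n$ is the $(i,i)$ entry of the matrix of $X$ on $\Nim$. Let $a_{1},\dots,a_{n}$ and $b_{1},\dots,b_{n}$ be the inclusions and projections of these copies. Extend them by zero at the other simple objects to natural transformations $a_{r} \colon \id_{\B} \to \M(X)$ and $b_{r} \colon \M(X) \to \id_{\B}$. Then
\[
  b_{r} \circ a_{r} = \phi^{i}
  \qquad \text{and} \qquad
  \sum_{r} a_{r} \circ b_{r} = \phi^{i} \otimes \id_{\M(X)} \otimes \phi^{i}.
\]
Indeed, each side of the second equation vanishes at every simple $j \neq i$, and at $i$ is the projection of $\M(X)(i)$ onto its $i$-isotypic summand. By~\eqref{eq:outside} and Lemma~\ref{lem:cut},
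\[
  \phi^{i} \circ (X \cdot \phi^{i}) = \sum_{r} \cl_{X}(a_{r} \circ b_{r}) = \sum_{r} b_{r} \circ a_{r} = n \, \phi^{i}.
\]
So $n$ is also the $(i,i)$ entry of the matrix of $X$ on $\Enc$. Summing over $i$ gives
\begin{equation} \label{eq:character}
  \chi_{\Enc}(X) = \chi_{\Nim}(X) = \sum_{i \in \Irr(\B)} \dim \Hom_{\B}\big(i,\M(X)(i)\big),
\end{equation}
and Lemma~\ref{lem:characters} completes the proof.
\end{proof}

\begin{REM}
This argument does not single out an isomorphism. The longer proof in~\cite{KH} produces a diagonal one, whose entries are then related to module traces. Only the existence of an isomorphism is asserted in~\cite[Theorem~2.7 and Corollary~5.2]{KH}.
\end{REM}

\section{Background on the tube category}
\label{sec:tube}

From now on $\Cc$ is a modular tensor category, with braiding $c$, dimension function $d$ and complete set of simple objects $\I$. In particular, $F$ is commutative. The left partial trace of a morphism $h \colon GX \to GY$ is
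\[
  \ptr_{G}(h) = (\ann_{G} \otimes \id_{Y}) \circ (\id_{G^{\vee}} \otimes h) \circ (\widetilde{\cre}_{G} \otimes \id_{X}) \colon X \to Y.
\]
For $I \in \I$ and $G \in \Cc$, define the scalar $\lambda_{I}(G)$ by
\begin{equation} \label{eq:lambda}
  \ptr_{G}(c_{I,G} \circ c_{G,I}) = \lambda_{I}(G) \, \id_{I}.
\end{equation}
For simple $G$, this is the usual ratio $\Sc_{IG}/d(I)$, where $\Sc$ is the unnormalised $S$-matrix. The $\lambda_{I}$ are algebra homomorphisms $F \to \fld$~\cite[Section~8.13]{EGNO}. As $\Sc$ is invertible, they are distinct and make up $\Spec(F)$.

The \emph{tube category} $\TC$ has the same objects as $\Cc$, and
\[
  \Hom_{\TC}(X,Y) = \bigoplus_{S \in \I} \Hom_{\Cc}(SX,YS).
\]
For any $G \in \Cc$, a morphism $\alpha \colon GX \to YG$ determines an element $\alpha_{G}$ of this space, by decomposing $G$ into simple objects. Composition is given by $\beta_{H} \circ \alpha_{G} = \big( (\beta \otimes \id_{G}) \circ (\id_{H} \otimes \alpha) \big)_{HG}$. We write $\RTC$ for the category of contravariant functors from $\TC$ to finite-dimensional vector spaces. The map $G \mapsto (\id_{G})_{G}$ identifies $F$ with $\End_{\TC}(\tid)$, so $V(\tid)$ is an $F$-module for every $V \in \RTC$.

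For $I,J \in \I$, the object $IJ$ carries the half-braiding
\[
  \sigma_{G} = (c_{I,G} \otimes \id_{J}) \circ (\id_{I} \otimes c_{G,J}^{-1}) \colon IJG \to GIJ,
\]
and the corresponding object $V_{IJ}$ of $\RTC$ is
\begin{equation} \label{eq:simples}
  V_{IJ}(X) = \Hom_{\Cc}(X,IJ),
  \qquad
  V_{IJ}(\alpha_{G})(f) = \ptr_{G}\big( \sigma_{G} \circ (f \otimes \id_{G}) \circ \alpha \big).
\end{equation}

\begin{THM}[{see \cite[Section~2]{Har21}}]
\label{thm:tube}
The category $\RTC$ is semisimple, and the $V_{IJ}$, for $I,J \in \I$, are a complete set of pairwise non-isomorphic simple objects.
\end{THM}

This is M\"uger's equivalence $\Cc \boxtimes \overline{\Cc} \simeq Z(\Cc)$ (\cite[Theorem~7.10]{Mueger}, \cite[Proposition~8.20.12]{EGNO}), followed by the standard equivalence between the Drinfeld centre $Z(\Cc)$ and $\RTC$. Both are proved in the present language in~\cite[Sections~7 and~8]{Har19}. The functor $V_{IJ}$ is the image of $I \boxtimes J$, which is denoted $(IJ,\epsilon_{I}^{J})^{\sharp}$ in~\cite{Har21,KH}.

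\section{The diagonal part of $\TM$}
\label{sec:diagonal}

Let $\M$ be a finite pivotal module category over $\Cc$. Hardiman's representation $\TM \in \RTC$~\cite[Section~3]{Har21} is given by
\begin{equation} \label{eq:tm}
  \TM(X) = \Nat(\M(X),\id_{\B}),
  \qquad
  \TM(\alpha_{G})(\beta) = \ptr_{G}\big( (\beta \otimes \id_{\M(G)}) \circ \M(\alpha) \big),
\end{equation}
where the partial trace is now formed with $\M(\ann_{G})$ and $\M(\widetilde{\cre}_{G})$. The matrix $Z$ records its simple multiplicities, $Z_{IJ} = \dim \Hom_{\RTC}(V_{IJ},\TM)$, so that
\begin{equation} \label{eq:decomposition}
  \TM \cong \bigoplus_{I,J \in \I} V_{IJ}^{\oplus Z_{IJ}}.
\end{equation}
We shall evaluate both sides at $\tid$, starting with the right.

\begin{LEMMA}
\label{lem:simples}
The $F$-module $V_{IJ}(\tid)$ is zero unless $J \cong I^{\vee}$. In that case it is one-dimensional, with character $\lambda_{I}$.
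\end{LEMMA}

\begin{proof}
The space $V_{IJ}(\tid) = \Hom_{\Cc}(\tid,IJ)$ has the stated dimension. For $f \colon \tid \to IJ$, naturality of the braiding and the hexagon axiom give
\[
  \sigma_{G} \circ (f \otimes \id_{G})
  = \sigma_{G} \circ c_{G,IJ} \circ (\id_{G} \otimes f)
  = \big( (c_{I,G} \circ c_{G,I}) \otimes \id_{J} \big) \circ (\id_{G} \otimes f).
\]
Now apply $\ptr_{G}$. By~\eqref{eq:simples} the left-hand side becomes the action of $G$ on $f$, and by~\eqref{eq:lambda} the right-hand side becomes $\lambda_{I}(G) f$.
\end{proof}

\begin{COR}
\label{cor:main}
For every finite pivotal module category $\M$ over a modular tensor category, the $F$-modules $\TM(\tid)$ and $\Nim$ are isomorphic. For each $I \in \I$, the character $\lambda_{I}$ occurs in $\Nim$ with multiplicity $Z_{I,I^{\vee}}$.
\end{COR}

\begin{proof}
By~\eqref{eq:tm}, an object $G$ acts on $\TM(\tid) = \Nat(\id_{\B})$ by
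\[
  \beta \mapsto \M(\ann_{G}) \circ (\id_{\M(G^{\vee})} \otimes \beta \otimes \id_{\M(G)}) \circ \M(\widetilde{\cre}_{G}).
\]
This is the action of $G^{\vee}$ on $\Enc$, because the identity $p_{G^{\vee}} = (p_{G}^{-1})^{\vee}$, valid in any pivotal category, gives $\widetilde{\ann}_{G^{\vee}} = \ann_{G} \circ (\id_{G^{\vee}} \otimes p_{G}^{-1})$. By adjunction, the matrices of $G^{\vee}$ and $G$ on $\Nim$ are transposes of one another. Hence~\eqref{eq:character} yields
\[
  \chi_{\TM(\tid)}(G) = \chi_{\Enc}(G^{\vee}) = \chi_{\Nim}(G^{\vee}) = \chi_{\Nim}(G),
\]
and $\TM(\tid) \cong \Nim$ by Lemma~\ref{lem:characters}. Finally, by~\eqref{eq:decomposition} and Lemma~\ref{lem:simples}, the module $\TM(\tid)$ is the direct sum over $I \in \I$ of $Z_{I,I^{\vee}}$ copies of the one-dimensional module $\lambda_{I}$.
\end{proof}

\begin{REM}
Since $\lambda_{I^{\vee}}(G) = \lambda_{I}(G^{\vee})$ and $\chi_{\Nim}(G^{\vee}) = \chi_{\Nim}(G)$, the characters $\lambda_{I}$ and $\lambda_{I^{\vee}}$ have the same multiplicity in $\Nim$, and so $Z_{I,I^{\vee}} = Z_{I^{\vee},I}$. Corollary~\ref{cor:main} is therefore unaffected by the orientation chosen for the loop in~\eqref{eq:lambda}, and by exchanging over- and under-crossings in the definition of $V_{IJ}$.
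\end{REM}

\end{document}
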